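\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Small solitons of 1D NLS with potential:\\
a short proof of asymptotic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mizumachi proved that every small $H^1$ solution of
$$ iu_t+u_{xx}=Vu\pm|u|^{p-1}u,\qquad (x,t)\in\R\times\R,\quad p\ge5,$$
splits asymptotically into a solitary wave and a linear wave, provided
$-\pd_x^2+V$ has one negative eigenvalue and no zero resonance.

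We give a short proof of this theorem, which needs no dispersive estimate for
$-\pd_x^2+V$. A Darboux transformation removes the eigenvalue and reduces
local decay in $H^1$ to one pointwise bound for a Green function. An odd
reflection then reduces the required Strichartz estimate to that for the free
equation. The proof also covers all potentials with $(1+|x|)V\in L^1$ that
satisfy the same spectral conditions.
\end{abstract}

\section{Introduction}
\label{sec:1}
We study the large time behavior of small solutions to
\begin{equation}
\label{eq:NLS}
iu_t=Lu+f(u),\qquad u(0)=u_0\in H^1(\R),
\end{equation}
where $L=-\pd_x^2+V$ with $V$ real, $f(u)=\alpha|u|^{p-1}u$ and
$\alpha=\pm1$. The flow preserves the energy and the mass,
\begin{equation}
\label{eq:cons}
\int_\R\Bigl(|u_x|^2+V|u|^2+\frac{2\alpha}{p+1}|u|^{p+1}\Bigr)dx
\qquad\text{and}\qquad \int_\R|u|^2dx .
\end{equation}

A negative eigenvalue of $L$ gives rise to a family of small solitary waves.
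For localized data, their asymptotic stability goes back to Soffer and
Weinstein \cite{SW}; see also Pillet--Wayne \cite{PW} and, on the line, Weder
\cite{Wed}. Data in the energy class were treated by Gustafson, Nakanishi and
Tsai \cite{GNT} in three dimensions and by Mizumachi \cite{M} in one.

The proof in \cite{M} has three ingredients. The first is a system of
modulation equations. The second is the family of Strichartz estimates that
follows from the $L^1$--$L^\infty$ estimate of Goldberg and Schlag \cite{GSc}.
The third is a set of smoothing estimates in $L^\infty_xL^2_t$, obtained from a
Born series at high energy and from Jost functions at low energy. Masaki,
Murphy and Segata \cite{MMS} carried out this plan for a delta potential.
Cuccagna and Tarulli \cite{CT}, on the lattice, and Cuccagna \cite{Cu}, for
even ground states, showed that the classical smoothing theory of Kato \cite{K}
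can replace the third ingredient. This is the main earlier simplification known
to us, and it still relies on a dispersive estimate for the perturbed operator.
Cuccagna and Maeda \cite{CM2} combined smoothing with a virial inequality to
treat all $p>1$ for exponentially decaying potentials. They obtain convergence
on bounded sets, but not scattering.

Here we prove the full theorem of \cite{M} without any of the three ingredients
listed above. There are three steps.

First, we take the remainder $v$ orthogonal to the \emph{linear} ground state
$\phi_*$. The decomposition is then explicit and global in time, and the
amplitude of the solitary wave converges because mass is conserved. We borrow
this step from \cite{CM2}. It becomes shorter when $v$ is known to scatter.

Second, we apply the operator $A=\pd_x-\phi_*'/\phi_*$. It is an isomorphism
from the orthogonal complement of $\phi_*$ in $H^1$ onto $L^2$, and it
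intertwines $L$ with a Schr\"odinger operator without eigenvalues. Thus $A$
disposes of the spectral projection and of the derivative at the same time,
however rough $V$ is, and only Kato's estimate in $L^2$ remains to be proved.
The transformation is classical (Deift--Trubowitz \cite{DT}). It was used for
asymptotic stability by Kowalczyk, Martel and Mu\~noz \cite{KMM}, and together
with Kato smoothing by Cuccagna and Maeda \cite{CM1}.

Third, we deduce $v\in L^4_tL^\infty_x$ from local decay. Rodnianski and Schlag
\cite{RoS} derive Strichartz estimates by treating the potential as a source
term for the free equation. On the line this fails as it stands, because free
waves are not locally square integrable in time. But \emph{odd} free waves are.
So we cut $v$ off to a half-line and reflect it, and the second step controls
the errors. Cutoffs are used in a similar way in \cite{ST,BGT}, and Maeda and
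Yoneda \cite{MY} use odd functions for a lattice Laplacian with a Dirichlet
condition. Our contribution is this reflection argument for $L$, and the way
the three steps are combined.

Besides basic spectral theory and the local theory of \eqref{eq:NLS}, we quote
two results. One is the free Strichartz estimate \cite[Theorem 2.3.3]{Caz}
\begin{equation}
\label{eq:free}
\|e^{it\pd_x^2}h\|_{L^4(\R;L^\infty)}\lesssim\|h\|_{L^2}.
\end{equation}
The other is the Kuroda--Birman theorem, which serves only to write the linear
wave in the form used in \cite{M}.

We close the introduction with some notation. We put
$\la g,h\ra=\int_\R g\bar h\,dx$, $\la x\ra=(1+x^2)^{1/2}$,
$x_\pm=\max(\pm x,0)$ and
$$\|g\|_{L^{2,\sigma}}=\|\la x\ra^\sigma g\|_{L^2},\qquad
\|g\|_{H^{1,\sigma}}=\|g\|_{L^{2,\sigma}}+\|g'\|_{L^{2,\sigma}},\qquad
\rho(x)=\la x\ra^{-3/2}.$$
Note that $\|\la x\ra^\sigma g\|_{L^\infty}\lesssim\|g\|_{H^{1,\sigma}}$. The
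constants in $\lesssim$ and $\simeq$ depend only on $V$, $p$ and $\sigma$.
Derivatives of maps defined on $\C$ are taken in the real sense and denoted by
$D$.

\section{The main result and preliminaries}
\label{sec:2}
We make the following assumptions. Continuity of $V$, which is also assumed in
\cite{M}, is not needed.
\begin{itemize}
\item[(V1)] $\la x\ra^2V\in L^1(\R)$.
\item[(V2)] $L$ has a single negative eigenvalue $E_*=-\kappa^2$, $\kappa>0$,
and zero is not an eigenvalue or a resonance. The latter means that $Lg=0$ has
no bounded solution $g\ne0$.
\end{itemize}
The operator $L$ is defined by its quadratic form on $H^1$, and
\begin{equation}
\label{eq:form}
\|(L+\kappa^2+1)^{1/2}g\|_{L^2}\simeq\|g\|_{H^1}.
\end{equation}
Hence $e^{-itL}$ is a bounded, strongly continuous group on $H^1$. The
essential spectrum of $L$ is $[0,\infty)$, and $E_*$ is simple with a positive
normalized eigenfunction $\phi_*$. Let $Qg=g-\la g,\phi_*\ra\phi_*$.

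The solitary waves are given by a standard bifurcation argument, which we
include in Section \ref{sec:4.4}.
\begin{prp}
\label{prop:1}
Assume (V1) and (V2), and let $p\ge5$. There are $r_0>0$ and $C^1$ maps
$\Phi:\{z\in\C:|z|<r_0\}\to H^{1,3}$ and $\cE:[0,r_0)\to(-\infty,0)$ such that
\begin{gather*}
L\Phi(z)+f(\Phi(z))=\cE(|z|)\Phi(z),\qquad \la\Phi(z),\phi_*\ra=z,\qquad
\Phi(e^{i\gamma}z)=e^{i\gamma}\Phi(z)\quad(\gamma\in\R),\\
\|\Phi(z)\|_{H^{1,3}}\lesssim|z|,\qquad
\|D\Phi(z)\|_{\C\to H^{1,3}}\lesssim1,\qquad |\cE(r)-E_*|\lesssim r^{p-1}.
\end{gather*}
For $0<r<r_0$, the function $\Phi(r)$ is positive, and $\alpha\cE(r)$ and
$\|\Phi(r)\|_{L^2}$ increase strictly with $r$.
\end{prp}
We write $\phi_E=\Phi(r)$ when $E=\cE(r)$, so that $\phi_{E_*}=0$ and
$e^{-iEt}\phi_E$ solves \eqref{eq:NLS}. This is the family considered in
\cite{M} (see Section \ref{sec:4.4}).

\begin{thm}[Mizumachi \cite{M}]
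\label{thm}
Assume (V1) and (V2), and let $p\ge5$. There is $\eps_0>0$ such that if
$\eps:=\|u_0\|_{H^1}<\eps_0$, then the solution $u$ of \eqref{eq:NLS} is
global, and there are $E_+<0$, a real $C^1$ function $\theta$ and $v_+\in H^1$
with
\begin{gather*}
\lim_{t\to\infty}\dot\theta(t)=E_+,\qquad
|E_+-E_*|\lesssim\eps^{p-1},\qquad \|v_+\|_{H^1}\lesssim\eps,\\
\lim_{t\to\infty}\bigl\|u(t)-e^{-i\theta(t)}\phi_{E_+}
-We^{it\pd_x^2}v_+\bigr\|_{H^1}=0.
\end{gather*}
Here $W$ is the strong limit of $e^{-itL}e^{-it\pd_x^2}$ as $t\to\infty$.
\end{thm}
\begin{rem}
The statement in the arXiv version of \cite{M} has $e^{i\theta(t)}$. The
solutions $e^{-iEt}\phi_E$ show that the minus sign is meant, and it is the
sign used in the proof there. The value $E_+=E_*$ has to be allowed, as
$u_0=0$ shows.
\end{rem}

We now set up the equations. Problem \eqref{eq:NLS} is locally well posed in
$H^1$, its solutions lie in $C_tH^1\cap C^1_tH^{-1}$ and conserve
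\eqref{eq:cons}, and they continue as long as the $H^1$ norm stays bounded
\cite[Chapter 3]{Caz}. The conservation laws and \eqref{eq:form} give
$\|u(t)\|_{H^1}^2\lesssim\eps^2+\|u(t)\|_{H^1}^{p+1}$. So for small $\eps$ the
solution is global and $\|u(t)\|_{H^1}\lesssim\eps$. Define
$$z(t)=\la u(t),\phi_*\ra,\qquad v(t)=u(t)-\Phi(z(t)).$$
Then $z$ is of class $C^1$, $v(t)\in QH^1$, and
\begin{equation}
\label{eq:small}
|z(t)|+\|v(t)\|_{H^1}\lesssim\eps\qquad\text{for all }t.
\end{equation}
Abbreviate $\Phi=\Phi(z(t))$. Pairing the equations for $u$ and for $\Phi$ with
$\phi_*$, we find
\begin{equation}
\label{eq:z}
i\dot z=\cE(|z|)z+\mu,\qquad \mu=\la f(u)-f(\Phi),\phi_*\ra .
\end{equation}
Gauge covariance gives $D\Phi(z)[iz]=i\Phi$. Hence
$i\pd_t\Phi=L\Phi+f(\Phi)-iD\Phi(z)[i\mu]$, and subtraction from
\eqref{eq:NLS} yields
\begin{equation}
\label{eq:v}
iv_t=Lv+F_1+F_2,
\end{equation}
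where
\begin{equation}
\label{eq:F}
F_1=f(v),\qquad F_2=R+iD\Phi(z)[i\mu],\qquad R=f(\Phi+v)-f(\Phi)-f(v).
\end{equation}

The linear theory that we need is contained in two lemmas, both proved in
Section \ref{sec:4}.
\begin{lmm}
\label{lem:lin}
Assume (V1) and (V2). Let $v\in C([0,T];QH^1)$ solve \eqref{eq:v} with
arbitrary $F_1\in L^1(0,T;H^1)$ and $F_2\in L^2(0,T;H^{1,3/2})$. Put
$$\cN(s,t)=\|F_1\|_{L^1(s,t;H^1)}+\|F_2\|_{L^2(s,t;H^{1,3/2})},\qquad
\cD=\|v(0)\|_{H^1}+\cN(0,T).$$
Then, with constants independent of $T$,
\begin{align}
\label{eq:lin1}
&\|v\|_{L^2(0,T;H^{1,-3/2})}\lesssim\cD,\\
\label{eq:lin2}
&\|e^{itL}v(t)-e^{isL}v(s)\|_{H^1}\lesssim\cN(s,t)
\qquad(0\le s\le t\le T),\\
\label{eq:lin3}
&\|v\|_{L^4(0,T;L^\infty)}\lesssim\cD .
\end{align}
\end{lmm}
\begin{lmm}
\label{lem:W}
Assume (V1) and (V2). The limit $W$ exists, maps $L^2$ unitarily onto $QL^2$,
and satisfies $We^{it\pd_x^2}=e^{-itL}W$.
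\end{lmm}

\section{Proof of Theorem \ref{thm}}
\label{sec:3}
We begin by estimating the terms in \eqref{eq:F}. By \eqref{eq:small} and
$p\ge5$,
$$\|F_1\|_{H^1}\lesssim\|v\|_{L^\infty}^{p-1}\|v\|_{H^1}
\lesssim\eps^{p-4}\|v\|_{L^\infty}^4 .$$
Since $|f(u)-f(\Phi)|\lesssim\eps^{p-1}|v|$ and $\phi_*$ decays exponentially
(see Lemma \ref{lem:A}),
\begin{equation}
\label{eq:mu}
|\mu|\lesssim\eps^{p-1}\|\rho v\|_{L^\infty}.
\end{equation}
Next, we have
\begin{align*}
R&=\int_0^1\bigl(Df(\Phi+\tau v)-Df(\tau v)\bigr)v\,d\tau,\\
R_x&=\bigl(Df(\Phi+v)-Df(\Phi)\bigr)\Phi_x
+\bigl(Df(\Phi+v)-Df(v)\bigr)v_x .
\end{align*}
On a disc of radius $O(\eps)$ about the origin, $Df$ has Lipschitz constant
$O(\eps^{p-2})$. Therefore
$$|R|+|R_x|\lesssim\eps^{p-2}\bigl(|\Phi||v|+|\Phi_x||v|+|\Phi||v_x|\bigr),$$
and with \eqref{eq:mu} and Proposition \ref{prop:1} we obtain
$$\|F_2\|_{H^{1,3/2}}\lesssim
\eps^{p-2}\|\Phi\|_{H^{1,3}}\|v\|_{H^{1,-3/2}}+|\mu|
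\lesssim\eps^{p-1}\|v\|_{H^{1,-3/2}} .$$

Let $\bM(T)=\|v\|_{L^2(0,T;H^{1,-3/2})}+\|v\|_{L^4(0,T;L^\infty)}$. This is a
finite continuous function of $T$ with $\bM(0)=0$. By \eqref{eq:lin1},
\eqref{eq:lin3} and the bounds above,
$$\bM(T)\lesssim\eps+\cN(0,T)
\lesssim\eps+\eps^{p-1}\bM(T)+\eps^{p-4}\bM(T)^4 .$$
If $\eps_0$ is small, it follows by continuity that $\bM(\infty)\lesssim\eps$,
and so $\cN(0,\infty)<\infty$.

Now \eqref{eq:lin2} shows that $e^{itL}v(t)$ converges in $H^1$ to some
$v_\infty\in QH^1$, and $\|v_\infty\|_{H^1}\lesssim\eps$ by \eqref{eq:small}.
Put $v_+=W^*v_\infty$. By Lemma \ref{lem:W} and \eqref{eq:form},
$\|v_+\|_{H^1}\simeq\|v_\infty\|_{H^1}$ and
$We^{it\pd_x^2}v_+=e^{-itL}v_\infty$. Hence
\begin{equation}
\label{eq:scat}
\|v(t)-We^{it\pd_x^2}v_+\|_{H^1}=\|v(t)-e^{-itL}v_\infty\|_{H^1}\to0
\qquad(t\to\infty).
\end{equation}
In particular $v:[0,\infty)\to H^1$ is uniformly continuous. As
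$v\in L^4(0,\infty;L^\infty)$, this forces $\|v(t)\|_{L^\infty}\to0$, and then
$\mu(t)\to0$ by \eqref{eq:mu}.

It remains to find the limit of the solitary wave. By conservation of mass,
$$\|\Phi(|z(t)|)\|_{L^2}^2=\|u_0\|_{L^2}^2-\|v(t)\|_{L^2}^2
-2\operatorname{Re}\la\Phi,v(t)\ra
\ \longrightarrow\ \|u_0\|_{L^2}^2-\|v_\infty\|_{L^2}^2 .$$
Since $\|\Phi(r)\|_{L^2}$ is strictly increasing, $|z(t)|$ has a limit
$r_+\lesssim\eps$. Let $E_+=\cE(r_+)$. Then $E_+<0$ and
$|E_+-E_*|\lesssim\eps^{p-1}$. If $r_+=0$, take $\theta(t)=E_*t$. If $r_+>0$,
choose a real $C^1$ function $\theta$ with $z=|z|e^{-i\theta}$ for large $t$;
by \eqref{eq:z},
$$\dot\theta=\cE(|z|)+\operatorname{Re}(\mu/z)\to E_+ .$$
In both cases $\Phi(z(t))-e^{-i\theta(t)}\phi_{E_+}\to0$ in $H^1$. Together
with \eqref{eq:scat}, this proves Theorem \ref{thm}. \qed

\section{Linear estimates}
\label{sec:4}
\subsection{Removal of the eigenvalue}
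We recall the construction of the Jost functions (cf.\ \cite[Section 2]{DT}).
Let $U$ be real with $\la x\ra U\in L^1$, and let $\operatorname{Im}k\ge0$. The
equation $-g''+Ug=k^2g$ has solutions $e_\pm(x,k)=e^{\pm ikx}m_\pm(x,k)$, where
$$m_+(x,k)=1+\int_x^\infty\Bigl(\int_0^{y-x}e^{2iks}ds\Bigr)U(y)m_+(y,k)\,dy$$
and $m_-$ is defined symmetrically. The inner integral has modulus at most
$\min(y-x,1/|k|)$, and $(y-x)(1+y_-)\le(1+x_-)(1+|y|)$ for $y>x$. So the $n$th
term of the Volterra series is bounded by
$(1+x_-)\|(1+|y|)U\|_{L^1}^n/n!$. Summing the series and differentiating the
equation, we get, uniformly in $k$,
\begin{align}
\label{eq:J1}
&|m_\pm(x,k)|\lesssim1+x_\mp &&(x\in\R),\\
\label{eq:J2}
&|m_\pm'(x,k)|\lesssim\int_{\pm(y-x)>0}
e^{-2|y-x|\operatorname{Im}k}|U(y)|\,dy &&(\pm x\ge0).
\end{align}
The same formulas show that $m_\pm$ and $m_\pm'$ are continuous in $k$, that
$m_\pm\to1$ as $x\to\pm\infty$, and that $m_\pm(0,k)=1+O(1/|k|)$.

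Put $a=-\phi_*'/\phi_*$, and let $A=\pd_x+a$ with domain $H^1$.
\begin{lmm}
\label{lem:A}
Assume (V1) and (V2). Then $\phi_*\simeq e^{-\kappa|x|}$, $a$ is bounded, and
the following hold.
\begin{itemize}
\item[(a)] There is an operator $B$ with $AB=I$ on $L^2$ and $BA=Q$ on $H^1$.
For every $\sigma\in\R$, the maps $B:L^{2,\sigma}\to QH^{1,\sigma}$ and
$B^*:L^{2,\sigma}\to L^{2,\sigma}$ are bounded.
\item[(b)] $A^*A=L+\kappa^2$ and $AA^*=L_1+\kappa^2$, where
$L_1=-\pd_x^2+V_1$ and $\la x\ra V_1\in L^1$.
\item[(c)] $L_1$ is unitarily equivalent to $L|_{QL^2}$, so $L_1\ge0$. On $H^1$
we have $Ae^{-itL}=e^{-itL_1}A$.
\item[(d)] If $L_1g=0$ and $g$, $g'$ are bounded, then $g=0$.
\end{itemize}
\end{lmm}
\begin{proof}
Take $U=V$ and $k=i\kappa$ above. The positive function $\phi_*$ is a multiple
of both $e_+$ and $e_-$, so $\phi_*\simeq e^{-\kappa|x|}$. For $\pm x\ge0$,
\eqref{eq:J2} gives
$$|a\mp\kappa|=|m_\pm'/m_\pm|\lesssim e^{-2\kappa|\cdot|}*|V| .$$
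Thus $a$ is bounded and $\la x\ra(a^2-\kappa^2)\in L^1$.

(a) Let
$$Kg(x)=\phi_*(x)\int_0^x\frac{g(y)}{\phi_*(y)}\,dy,\qquad B=QK .$$
As $A=\phi_*\pd_x\phi_*^{-1}$, we have $AK=I$, $\ker A=\C\phi_*$ and
$KAg-g\in\C\phi_*$. This gives $AB=I$ and $BA=Q$. The kernel of $K$ is
$O(e^{-\kappa|x-y|})$, so $B$ and $B^*$ are bounded on $L^{2,\sigma}$ by
Young's inequality. The derivative is controlled by $(Bg)'=g-aBg$.

(b) The equation for $\phi_*$ reads $a^2-a'=V+\kappa^2$. In the sense of forms
on $H^1$, $A^*A=-\pd_x^2+a^2-a'$ and $AA^*=-\pd_x^2+a^2+a'$. So (b) holds with
$V_1=2(a^2-\kappa^2)-V$.

(c) The closed operator $A$ is onto and has kernel $\C\phi_*$. In its polar
decomposition $A=J(L+\kappa^2)^{1/2}$, the factor $J$ is therefore unitary from
$QL^2$ onto $L^2$, and $AA^*=JA^*AJ^*$. Thus $L_1=JLJ^*$, and (c) follows.

(d) The function $h=-g'+ag$ is bounded and satisfies $h'+ah=\kappa^2g$.
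Applying $-\pd_x+a$, we get $Lh=0$. By (V2), $h=0$, and hence $g=0$.
\end{proof}

\subsection{Local decay}
\begin{lmm}
\label{lem:res}
Assume (V1) and (V2). Then
$\displaystyle\sup_{\operatorname{Im}\lambda>0}
\|\rho(L_1-\lambda)^{-1}\rho\|_{L^2\to L^2}<\infty$.
\end{lmm}
\begin{proof}
Let $e_\pm$ be the Jost functions for $U=V_1$, and let $d(k)=e_+e_-'-e_+'e_-$
be their Wronskian. Evaluating at $x=0$, we see that $d$ is continuous on
$\operatorname{Im}k\ge0$ and that $d(k)=-2ik+O(1)$ for large $|k|$.

Suppose $d(k)=0$, so that $e_+$ and $e_-$ are proportional. If
$\operatorname{Im}k>0$, then $k^2\notin[0,\infty)$ is an eigenvalue of $L_1$,
contrary to Lemma \ref{lem:A}(c). If $k=0$, then $e_+$ and $e_+'$ are bounded
by \eqref{eq:J1} and \eqref{eq:J2}, contrary to Lemma \ref{lem:A}(d). If $k$ is
real and nonzero, the constants $\operatorname{Im}(\bar e_\pm e_\pm')=\pm k$
have opposite signs, which is impossible for proportional functions. Hence
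$\inf|d|>0$.

Write $\lambda=k^2$ with $\operatorname{Im}k>0$. The kernel of
$(L_1-\lambda)^{-1}$ is symmetric and equals $e_+(x,k)e_-(y,k)/d(k)$ for
$y\le x$. By \eqref{eq:J1}, its modulus there is at most a constant times
$$(1+x_-)(1+y_+)\le1+\min(|x|,|y|)\lesssim\la x\ra^{1/2}\la y\ra^{1/2}.$$
Since $\int\la x\ra\rho^2dx<\infty$, the operators $\rho(L_1-\lambda)^{-1}\rho$
are bounded in the Hilbert--Schmidt norm.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lin1} and \eqref{eq:lin2}]
We first repeat Kato's argument \cite{K}. For $F\in L^2(0,\infty;L^2)$ with
bounded support in time, let
$\Gamma F(t)=\int_0^te^{-i(t-s)L_1}\rho F(s)\,ds$. If
$\operatorname{Im}\lambda>0$, then
$$\int_0^\infty e^{i\lambda t}\rho\,\Gamma F(t)\,dt
=-i\rho(L_1-\lambda)^{-1}\rho\int_0^\infty e^{i\lambda t}F(t)\,dt .$$
Apply Plancherel's theorem on the line $\operatorname{Im}\lambda=\delta$, use
Lemma \ref{lem:res}, and let $\delta\downarrow0$. With time norms taken over
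$(0,\infty)$, this gives
\begin{equation}
\label{eq:K1}
\|\rho\,\Gamma F\|_{L^2_tL^2_x}\lesssim\|F\|_{L^2_tL^2_x}.
\end{equation}
Consequently
\begin{equation}
\label{eq:K2}
\Bigl\|\int_0^\infty e^{isL_1}\rho F(s)\,ds\Bigr\|_{L^2}^2
=2\operatorname{Re}\int_0^\infty\la\rho\,\Gamma F(s),F(s)\ra\,ds
\lesssim\|F\|_{L^2_tL^2_x}^2,
\end{equation}
and by duality
\begin{equation}
\label{eq:K3}
\|\rho e^{-itL_1}g\|_{L^2_tL^2_x}\lesssim\|g\|_{L^2}.
\end{equation}

Now let $w=Av$. By Duhamel's formula and Lemma \ref{lem:A}(c),
$$w(t)=e^{-itL_1}w(0)-i\int_0^te^{-i(t-s)L_1}AF_1(s)\,ds
-i\,\Gamma(\rho^{-1}AF_2)(t).$$
Here $\|AF_1\|_{L^2}\lesssim\|F_1\|_{H^1}$ and
$\|\rho^{-1}AF_2\|_{L^2}\lesssim\|F_2\|_{H^{1,3/2}}$, because $a$ is bounded.
We estimate the first two terms by \eqref{eq:K3} and Minkowski's inequality,
and the third by \eqref{eq:K1}. The result is
$\|\rho w\|_{L^2(0,T;L^2)}\lesssim\cD$. From \eqref{eq:K2} we also get
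$\|e^{itL_1}w(t)-e^{isL_1}w(s)\|_{L^2}\lesssim\cN(s,t)$. Since $v=Bw$ and
$e^{itL}v=Be^{itL_1}w$, Lemma \ref{lem:A}(a) turns these two bounds into
\eqref{eq:lin1} and \eqref{eq:lin2}.
\end{proof}

\subsection{The Strichartz estimate by reflection}
Write $S(t)=e^{it\pd_x^2}$. If $h$ is an odd Schwartz function, with unitary
Fourier transform $\hat h$, then
$$S(t)h(x)=\frac{2i}{\sqrt{2\pi}}\int_0^\infty
e^{-itk^2}\sin(kx)\,\hat h(k)\,dk .$$
Plancherel's theorem in the variable $k^2$ gives
\begin{equation}
\label{eq:odd}
\int_\R|S(t)h(x)|^2dt=2\int_0^\infty\frac{\sin^2(kx)}{k}|\hat h(k)|^2dk
\le|x|\,\|h\|_{L^2}^2 .
\end{equation}
We also need a form of the Christ--Kiselev lemma \cite{ChK} (see also
Koch--Tataru \cite{KT}). We include its short proof.
\begin{lmm}
\label{lem:CK}
Let $g:[0,T]\to L^2$ and $0\le\omega\in L^1(0,T)$ satisfy
$\|g(t)-g(s)\|_{L^2}^2\le\int_s^t\omega$ for $s\le t$. Then
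$\|S(t)g(t)\|_{L^4(0,T;L^\infty)}\lesssim\|g(0)\|_{L^2}+\|\omega\|_{L^1}^{1/2}$.
\end{lmm}
\begin{proof}
Let $M=\|\omega\|_{L^1}$. By repeated bisection, divide $[0,T)$ into $2^n$
intervals, on each of which $\omega$ has integral $2^{-n}M$. On each interval,
let $g_n$ be the value of $g$ at the left endpoint. Then $g_0=g(0)$ and
$g_n\to g$ uniformly in $L^2$. On each interval of the $n$th partition,
$g_n-g_{n-1}$ is a constant vector of norm at most $(2^{-n}M)^{1/2}$. Applying
\eqref{eq:free} on each interval and adding fourth powers, we get
$$\|S(t)(g_n-g_{n-1})(t)\|_{L^4(0,T;L^\infty)}
\lesssim2^{n/4}(2^{-n}M)^{1/2}=2^{-n/4}M^{1/2}.$$
Now sum over $n\ge1$ and apply \eqref{eq:free} to $g_0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lin3}]
Fix a smooth function $\chi$ that vanishes for $x\le0$ and equals $1$ for
$x\ge1$. In $H^{-1}$ we have
$$(i\pd_t+\pd_x^2)(\chi v)=\chi F_1+G,\qquad
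G=\chi Vv+\chi F_2+2\chi'v_x+\chi''v .$$
Let $b=(\la x\ra|V|+\rho^2)^{1/2}$. By (V1), $\int|x|b^2dx<\infty$ and
\begin{equation}
\label{eq:Vv}
\|Vv/b\|_{L^2}^2\le\int_\R\la x\ra^{-1}|V||v|^2dx
\le\|\la x\ra^2V\|_{L^1}\|\rho v\|_{L^\infty}^2 .
\end{equation}
Thus $\|G/b\|_{L^2}\lesssim\|v\|_{H^{1,-3/2}}+\|F_2\|_{H^{1,3/2}}$, and
\eqref{eq:lin1} gives $\|G/b\|_{L^2(0,T;L^2)}\lesssim\cD$.

Let $\tilde v(t,x)=(\chi v)(t,x)-(\chi v)(t,-x)$ and $g(t)=S(-t)\tilde v(t)$.
For an odd Schwartz function $h$ we have
$\la g(t),h\ra=2\la\chi v(t),S(t)h\ra$, and so
$$\la g(t)-g(s),h\ra=-2i\int_s^t\la\chi F_1(\tau)+G(\tau),S(\tau)h\ra\,d\tau .$$
By \eqref{eq:odd}, $\|bS(\tau)h\|_{L^2_\tau L^2_x}\lesssim\|h\|_{L^2}$. Since
$g(t)-g(s)$ is odd, the supremum over such $h$ gives
\begin{align*}
\|g(t)-g(s)\|_{L^2}^2
&\lesssim\|F_1\|_{L^1(s,t;L^2)}^2+\|G/b\|_{L^2(s,t;L^2)}^2\\
&\le\int_s^t\bigl(\cD\|F_1(\tau)\|_{L^2}+\|G(\tau)/b\|_{L^2}^2\bigr)d\tau .
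\end{align*}
The last integrand has integral $O(\cD^2)$ over $(0,T)$. Lemma \ref{lem:CK} now
yields $\|\tilde v\|_{L^4(0,T;L^\infty)}\lesssim\cD$. As $\tilde v=v$ for
$x\ge1$, this is the required bound on $[1,\infty)$. The half-line
$(-\infty,-1]$ is handled in the same way with $\chi(-x)$. Finally,
\eqref{eq:lin1} and \eqref{eq:lin2} imply
$$\int_0^T\|v\|_{L^\infty(-1,1)}^4dt\lesssim
\|v\|_{L^\infty(0,T;H^1)}^2\|v\|_{L^2(0,T;H^{1,-3/2})}^2\lesssim\cD^4 .$$
The proof of Lemma \ref{lem:lin} is complete.
\end{proof}

\subsection{Proof of Proposition \ref{prop:1} and Lemma \ref{lem:W}}
\label{sec:4.4}
\begin{proof}[Proof of Proposition \ref{prop:1}]
For small real $s$, we seek a real function $\psi=\phi_*+h$ with
$h\in QH^{1,3}$ and $L\psi+sf(\psi)=E\psi$. Pairing with $\phi_*$ forces
$E=E_*+s\la f(\psi),\phi_*\ra$. By Lemma \ref{lem:A}, $BB^*$ inverts
$L-E_*=A^*A$ on $QL^2$ and maps $H^{1,3}$ boundedly into $QH^{1,3}$. The
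problem is therefore equivalent to
$$h=sBB^*\bigl\{\la f(\psi),\phi_*\ra\psi-f(\psi)\bigr\}.$$
The map $f$ is $C^1$ on the real space $H^{1,3}\subset L^\infty$. So the
implicit function theorem at $(s,h)=(0,0)$ gives a locally unique $C^1$ curve
of solutions $(\psi_s,E_s)$ through $(\phi_*,E_*)$. Set
$$\Phi(z)=z\,\psi_{|z|^{p-1}},\qquad \cE(r)=E_{r^{p-1}} .$$
The identities and bounds in the proposition follow at once. Monotonicity holds
because $\pd_sE_s|_{s=0}=\alpha\|\phi_*\|_{L^{p+1}}^{p+1}$ and
$\pd_r\|\Phi(r)\|_{L^2}=1+O(r^{p-1})$. Lastly, $\psi_s$ is an eigenfunction of
$L+\alpha s|\psi_s|^{p-1}$, which differs from $L$ by $O(s)$ in norm. The only
eigenvalue of this operator near $E_*$ is its lowest one. So $\psi_s$ has
constant sign, and it is positive since $\la\psi_s,\phi_*\ra=1$.
\end{proof}
For the family $\phi_E$ of \cite{M}, the number $r=\la\phi_E,\phi_*\ra>0$ tends
to $0$ and $\phi_E/r\to\phi_*$ in $H^{1,3}$ as $E\to E_*$. By local uniqueness,
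that family coincides with ours.

\begin{proof}[Proof of Lemma \ref{lem:W}]
The Kuroda--Birman theorem \cite[Theorem XI.9]{RS} states that if the
resolvents of two self-adjoint operators differ by a trace class operator, then
their wave operators exist and are complete. It applies to $L$ and $-\pd_x^2$,
because both resolvents map $L^2$ into $H^1$ and $|V|^{1/2}:H^1\to L^2$ is
Hilbert--Schmidt. Thus $W$ exists, intertwines the two groups, and maps $L^2$
unitarily onto the absolutely continuous subspace of $L$. By \eqref{eq:K3}, for
$g\in L^2$ the spectral measure of $\rho g$ with respect to $L_1$ has a square
integrable Fourier transform, so it is absolutely continuous. The vectors
$\rho g$ are dense in $L^2$. By Lemma \ref{lem:A}(c), the absolutely continuous
subspace of $L$ is therefore $QL^2$.
\end{proof}

\begin{rem}
Theorem \ref{thm} remains true if (V1) is weakened to $\la x\ra V\in L^1$.
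Indeed, the second moment of $V$ entered only through the weight $b$ and
\eqref{eq:Vv}. Take instead
$$\rho^2=\la\cdot\ra^{-3}*|V|,\qquad b^2=|V|+\rho^2,$$
and replace the norm of $H^{1,\pm3/2}$ by
$\|\rho^{\mp1}g\|_{L^2}+\|\rho^{\mp1}g'\|_{L^2}$. Since $V\not\equiv0$, we have
$\la x\ra^{-3/2}\lesssim\rho\lesssim1$, so the estimates of Section \ref{sec:3}
persist. Since $\rho(x)\lesssim\la x-y\ra^{3/2}\rho(y)$, Lemma \ref{lem:A}(a)
holds with the weight $\rho$. Also $\int\la x\ra b^2dx<\infty$, which is what
Lemma \ref{lem:res} and the application of \eqref{eq:odd} require. Finally, the
Sobolev inequality on unit intervals gives
$$\|Vv/b\|_{L^2}^2\le\int_\R|V||v|^2dx
\lesssim\int_\R\rho^2\bigl(|v|^2+|v_x|^2\bigr)dx,$$
which takes the place of \eqref{eq:Vv}. The rest of the proof is unchanged.
\end{rem}

\end{document}
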